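\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathfrak e}
\newcommand{\rate}{\mathfrak t}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Short-range interaction functionals without scale invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hardin, Saff, and Vlasiuk determined the minimal values and the limiting distribution of minimizers of a short-range functional, assuming that its asymptotics exist on cubes with a regularly varying rate. We remove both assumptions. The minimal values are always governed by a single convex function of the density, and uniform distribution is governed by the strict convexity of this function at infinity. As a consequence, we obtain the asymptotics of the minimal energy on all compact sets of positive measure for every decreasing non-integrable radial kernel. The short-range property does not by itself imply uniform distribution, contrary to what was expected, and we find the sharp threshold: minimizers in $\R^d$ are uniformly distributed for every decreasing kernel comparable to $r^{-s}$, $s\ge d$, if and only if $s\le d+1$.
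\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Discrete energies and the role of scaling}

Well-distributed point sets are often produced by minimizing an energy in which only nearby points interact appreciably. The model result is the poppy-seed bagel theorem \cite{HS,BHS}. It says that for $s\ge d$ the minimizers of $\sum_{i\ne j}|x_i-x_j|^{-s}$ on a compact set $A\subset\R^d$ of positive measure are asymptotically uniformly distributed. Zador's theorem \cite{GL} plays the same role for optimal quantizers.

Hardin, Saff, and Vlasiuk isolated the mechanism common to these results. Their main theorem \cite[Thm.~1.1]{HSV} concerns a set-monotonic functional with minimal $N$-point values $\E(A,N)$, and a rate $\rate$ for which $\rate(tN)/\rate(N)$ tends to a strictly convex function of $t$. It has three hypotheses:
\begin{enumerate}
\item[(a)] on each cube $Q$ the ratio $\E(Q,N)/\rate(N)$ has a positive finite limit, depending only on the size of $Q$;
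\item[(b)] the functional is short-range;
\item[(c)] the limit in (a) is stable under removing a set of small measure from $Q$.
\end{enumerate}
The conclusion is that $\E(A,N)/\rate(N)\to C|A|^{-\sigma}$ for some $\sigma\notin[-1,0]$, where $|A|$ is the Lebesgue measure of $A$, and that the minimizers are uniformly distributed.

In the examples, (a) comes from the homogeneity of the kernel. Later results on nearest neighbor energies \cite{HSV2} and quantizers \cite{Ayd} allow rougher sets, but keep this homogeneity. In \cite[\S7]{HSV} the authors ask what happens without scale invariance. They expect the short-range property alone to give uniform distribution, and they leave the asymptotics of the minimal values as a harder problem. We answer both questions within their framework.

\subsection{Notation and basic definitions}

An open set $\Omega\subset\R^d$ is fixed, and all compact sets are nonempty subsets of $\Omega$. Cubes are closed and axis-parallel. A configuration is a finite multiset, and we identify it with the sum of unit masses at its points. The normalized Lebesgue measure on $A$ is $\lambda_A$. We write $a_N\lesssim b_N$ if for each $\gamma>1$ one has $a_N\le\gamma b_N$ for large $N$, and $a_N\sim b_N$ if also $b_N\lesssim a_N$. The symbol $\asymp$ means comparability up to positive constants.

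A functional $\e$ assigns a value $\e(\omega,A)\in[0,\infty]$ to a compact set $A$ and a configuration $\omega\subset A$, and is lower semicontinuous in $\omega$. Its minimum over $N$-point configurations is $\E(A,N)$, and $\omega_N^*(A)$ denotes any minimizer. A sign $\varsigma=\pm1$ distinguishes functionals of Riesz type ($\varsigma=1$) from those of quantization type ($\varsigma=-1$). For $\varsigma=-1$ we assume throughout that $\E(A,n)>0$ for all $n\ge0$ when $|A|>0$; this nondegeneracy is implicit in \cite{HSV}.

\begin{definition}\label{def:short}
We call $\e$ a \emph{short-range functional} if it has the following properties.

\smallskip
\noindent\textbf{(M)} If $A\subset B$ and $|B|>0$, then $\E(B,N)\lesssim\E(A,N)$ for $\varsigma=1$, and $\E(A,N)\lesssim\E(B,N)$ for $\varsigma=-1$.

\smallskip
\noindent\textbf{(S)} Let cubes $Q_1,\dots,Q_M$ with disjoint interiors cover $A$, and let $A_m=A\cap Q_m\neq\emptyset$. If the minimizers $\omega_N^*(A)$ avoid the faces of these cubes, then
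\begin{equation}\label{eq:cut}
\sum_m\E\big(A_m,\#(\omega_N^*(A)\cap Q_m)\big)\lesssim\E(A,N).
\end{equation}
If all $|A_m|>0$, and in the case $\varsigma=1$ the cubes are disjoint, then
\begin{equation}\label{eq:glue}
\e\Big(\bigcup_m\omega^*_{N_m}(A_m),A\Big)\lesssim\sum_m\E(A_m,N_m),\qquad\min_mN_m\to\infty.
\end{equation}

\noindent\textbf{(T)} For each $a$ there is a finite sequence $t_a(N)\ge0$ such that $\E(Q,N)\sim t_a(N)$ for all cubes $Q$ of side $a$. For $\varsigma=1$, the ratio $t_a(N)/N$ is nondecreasing and not identically zero. For $\varsigma=-1$, the sequence $t_a(N)$ is positive, nonincreasing, and tends to $0$.
\end{definition}

Property (M) is the set-monotonicity of \cite{HSV}. Property (S) is the one-sided form of (b) from \cite[Def.~2.2, Rem.~2.3]{HSV}. Property (T) asks only for translation invariance and monotonicity in $N$; it imposes no relation between cubes of different sizes. It holds under the hypotheses of \cite[Thm.~1.1]{HSV}, because a regularly varying function of nonzero index is asymptotic to a monotone one \cite[Thm.~1.5.3]{BGT}. The next definition weakens (c).

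\begin{definition}\label{def:cont}
A short-range functional is \emph{weakly continuous} if for every $\gamma>1$ there is $\delta\in(0,1)$ such that for each cube $Q$ and each compact $D\subset Q$ with $|D|\ge(1-\delta)|Q|$,
\begin{equation}\label{eq:cont}
\E(D,N)\lesssim\gamma\,\E(Q,\lceil\gamma N\rceil)\quad(\varsigma=1),\qquad
\E(Q,\lceil\gamma N\rceil)\lesssim\gamma\,\E(D,N)\quad(\varsigma=-1).
\end{equation}
It is \emph{hereditary} if $\varsigma=1$, $\Omega=\R^d$, and $\e$ is independent of $A$, is translation invariant, and does not increase when a point is deleted. A compact set $A$ is \emph{$\e$-regular} if $|A|>0$ and either $|\partial A|=0$ or $\e$ is weakly continuous.
\end{definition}

\subsection{Overview of results}

\subsubsection{General short-range functionals}

The first theorem gives the asymptotics of the minimal values. No rate is prescribed and no limit is assumed to exist.

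\begin{theorem}\label{thm:main}
For every short-range functional $\e$ there is a convex monotone function $f:[0,\infty)\to[0,\infty)$, positive for large arguments, with the following property. If $A$ is compact, $|A|>0$, and $|\partial A|=0$, then for every $\gamma>1$ and all large $N$,
\begin{equation}\label{eq:main}
\gamma^{-1}|A|\,f\Big(\gamma^{-\varsigma}\frac N{|A|}\Big)\le\E(A,N)\le\gamma\,|A|\,f\Big(\gamma^{\varsigma}\frac N{|A|}\Big).
\end{equation}
This holds for all compact sets of positive measure if and only if $\e$ is weakly continuous. Every hereditary short-range functional is weakly continuous.
\end{theorem}

If $f(2\rho)\asymp f(\rho)$ for large $\rho$, then by convexity \eqref{eq:main} says that $\E(A,N)\sim|A|f(N/|A|)$. Weak continuity is not automatic in general. For example, take the Riesz energy with $s>d$ when $\omega$ lies in the closure of the interior of $A$, and $+\infty$ otherwise. This functional is short-range, but \eqref{eq:main} fails on nowhere dense sets.

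We say that $f$ is \emph{strictly convex at infinity} if
\begin{equation}\label{eq:strict}
\liminf_{\rho\to\infty}\frac{f((1+\eps)\rho)+f((1-\eps)\rho)}{2f(\rho)}>1\qquad\text{for all }\eps\in(0,1).
\end{equation}

\begin{theorem}\label{thm:dist}
Let $\e$ and $f$ be as in Theorem~\ref{thm:main}, and let $A$ be $\e$-regular.
\begin{enumerate}
\item[(i)] Suppose that $\mu\ne\lambda_A$ is a weak$^*$ cluster point of $\frac1N\omega_N^*(A)$. Let $0\le\alpha<1<\beta\le\infty$ be the best constants in $\alpha\lambda_A\le\mu\le\beta\lambda_A$, where $\beta=\infty$ if no finite constant works. Then along some sequence $\rho\to\infty$ the ratio $f(t\rho)/f(\rho)$ converges on $(\alpha,\beta)$ to an affine function of $t$.
\item[(ii)] If \eqref{eq:strict} holds, then $\frac1N\omega_N^*(A)\to\lambda_A$ weak$^*$. If it fails, then on any union of two disjoint congruent cubes there is a sequence of asymptotically optimal configurations which is not uniformly distributed.
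\end{enumerate}
\end{theorem}

The next statement contains \cite[Thm.~1.1]{HSV}. Regular variation of the rate is now a conclusion, and for hereditary functionals hypothesis (c) is not needed.

\begin{corollary}\label{cor:rv}
Suppose a short-range functional satisfies {\rm(a)} with an arbitrary positive sequence $\rate$. Then there are $C>0$ and $\sigma\notin(-1,0)$ such that $\rate$ is regularly varying of index $1+\sigma$, and $\E(A,N)/\rate(N)\to C|A|^{-\sigma}$ for all $\e$-regular $A$. If $\sigma\ne0,-1$, the minimizers on such sets are uniformly distributed, and the limit formula also holds when $|A|=0$.
\end{corollary}

\subsubsection{Energies with general kernels}

A \emph{kernel} is a nonincreasing right-continuous function $g:(0,\infty)\to[0,\infty)$ with $g(0):=g(0+)=\infty$. We consider
\[
E_g(\omega)=\sum_{i\ne j}g(|x_i-x_j|),\qquad E_g^k(\omega)=\sum_i\sum_{l=1}^kg(r_{i,l}),
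\]
where $r_{i,l}$ is the Euclidean distance from $x_i$ to its $l$-th nearest neighbor. Missing neighbors contribute zero. The kernel is \emph{non-integrable} if $\int_0^1g(r)r^{d-1}dr=\infty$.

\begin{theorem}\label{thm:kernels}
Let $\e=E_g^k$ with any kernel $g$, or $\e=E_g$ with a non-integrable kernel $g$. Let $A\subset\R^d$ be any compact set with $|A|>0$.
\begin{enumerate}
\item[(i)] The functional $\e$ is short-range and hereditary, so \eqref{eq:main} holds on $A$. If $g$ is regularly varying at $0$ with negative index, the minimizers are uniformly distributed.
\item[(ii)] For $\e=E_g$, every cluster point of $\frac1N\omega_N^*(A)$ has a density whose essential supremum on $A$ is at most twice its essential infimum on $A$. For $d=1$ the factor $2$ cannot be lowered.
\end{enumerate}
\end{theorem}

Our last result determines exactly when the Riesz kernel in the poppy-seed bagel theorem can be replaced by an arbitrary kernel of the same order.

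\begin{theorem}\label{thm:threshold}
Let $d\ge1$.
\begin{enumerate}
\item[(i)] If $d\le s\le d+1$ and $g$ is a kernel with $g(r)\asymp r^{-s}$ on $(0,1]$, then the minimizers of $E_g$ are uniformly distributed on every compact $A\subset\R^d$ with $|A|>0$.
\item[(ii)] If $s>d+1$, there are a continuous strictly decreasing kernel $g(r)\asymp r^{-s}$ and a number $\eta\in(0,1)$ with the following property. Let $A$ be compact, with $|A|>0$ and $|\{x:\dist(x,\partial A)\le r\}|=O(r)$ as $r\to0$; for example, a cube or a ball. Then there is a sequence $N_j\to\infty$ such that, for any choice of minimizers, every cluster point of $\frac1{N_j}\omega^*_{N_j}(A)$ has density $(1+\eta)/|A|$ on half of $A$ by measure, and $(1-\eta)/|A|$ on the other half.
\end{enumerate}
\end{theorem}

Several ideas in the proofs come from statistical mechanics. Obtaining a convex energy density by subdivision into cubes goes back to Fisher and Ruelle; see \cite{Fis,Lew}. There the density is fixed, whereas here it tends to infinity and the rescaled interaction need not converge. The exponent $d+1$ appears in the work of Biskup, Chayes, and Kivelson \cite{BCK}, which builds on ideas of van Enter and of Spivak and Kivelson. They show that an antiferromagnetic coupling $|i-j|^{-s}$ destroys the spontaneous magnetization of the Ising model when $d<s\le d+1$, and need not do so when $s>d+1$. The proof of (i) rests on the same mechanism: interlacing two phases lowers the energy. The proof of (ii) uses S\"ut\H o's observation \cite{Su} that all sufficiently fine lattices are ground states of a positive definite band-limited potential. It also follows Theil \cite{Th} in charging long-range errors to local defects.

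\section{Translation invariant short-range functionals}

\subsection{Convex envelopes on small cubes}

Put $t_a(0)=0$ if $\varsigma=1$, and $t_a(0)=t_a(1)$ if $\varsigma=-1$. The convex envelope of $t_a$ is
\[
c_a(x)=\inf\big\{(1-\theta)t_a(n')+\theta t_a(n''):\ (1-\theta)n'+\theta n''=x\big\},\qquad x\ge0,
\]
where $n'\le x\le n''$ are nonnegative integers and $\theta\in[0,1]$. For $\varsigma=1$ it is nondecreasing and tends to $\infty$. For $\varsigma=-1$ it is nonincreasing and tends to $0$, and Markov's inequality gives $c_a(x)\ge\frac12t_a(\lceil2x\rceil)>0$. Set
\[
f_a(\rho)=a^{-d}c_a(a^d\rho).
\]

\begin{lemma}\label{lem:round}
Fix $M\ge4$. One can write $N=N_1+\dots+N_M$ so that, as $N\to\infty$, $\min_mN_m\to\infty$ and
\[
\sum_mt_a(N_m)\lesssim(M+2)\,c_a\Big(\frac N{M-3\varsigma}\Big).
\]
\end{lemma}

\begin{proof}
Let $x=N/(M-3\varsigma)$, and choose $n',n'',\theta$ attaining $c_a(x)$ up to a factor $1+o(1)$. Take $\lfloor\theta M\rfloor$ copies of $n''$ and $\lfloor(1-\theta)M\rfloor$ copies of $n'$. If the fractional part $\vartheta$ of $\theta M$ is nonzero, one more number is needed.

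For $\varsigma=1$ let it be $\lfloor\vartheta n''\rfloor$, which by (T) costs at most $\vartheta t_a(n'')$. The $M$ numbers add up to at least $(M-1)x-1\ge N$. Raise each to at least $n_0$, where $n_0\to\infty$ so slowly that $n_0=o(N)$ and $t_a(n_0)=o(c_a(x))$. Then lower them, keeping them at least $n_0$, until their sum is $N$.

For $\varsigma=-1$ let it be $\lceil2x\rceil$, which costs at most $2c_a(x)$. The numbers add up to at most $(M+2)x+1=N-x+1$. Distribute the remainder as evenly as possible; this does not increase the cost.
\end{proof}

\begin{lemma}\label{lem:small}
Let $A$ be $\e$-regular and $\gamma>1$. For every sufficiently small $a$, the inequalities \eqref{eq:main} hold for large $N$ with $f_a$ in place of $f$.
\end{lemma}

\begin{proof}
Fix a sequence of minimizers on $A$. Call a cube $Q$ \emph{full} if $D=A\cap Q$ has positive measure and satisfies \eqref{eq:cont}. By (T), cubes contained in $A$ are full.

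Choose a grid of mesh $a$ whose faces avoid the countably many points of the minimizers. Suppose that $M$ of its cubes meet $A$ and $M'$ of them are full. Also take a grid of mesh $a+a^2$, shrink its cubes concentrically to side $a$, and let $M''$ be the number of full cubes obtained. As $a\to0$,
\begin{equation}\label{eq:count}
Ma^d,\ M'a^d,\ M''a^d\longrightarrow|A|.
\end{equation}
For $M$ this follows from compactness. For $M'$ and $M''$ it is clear if $|\partial A|=0$. Otherwise it follows from weak continuity, since the averages of $\one_A$ over the grid cubes converge to $\one_A$ in $L^1$. Now fix a small $a$ and let $N\to\infty$.

Suppose $\varsigma=1$. By (M) and (T), $\E(A\cap Q,n)\ge\gamma^{-1}t_a(n)-C$ for all $n$ and all grid cubes $Q$ meeting $A$. Hence \eqref{eq:cut} and Jensen's inequality give
\[
\gamma^{-1}Mc_a(N/M)\lesssim\E(A,N).
\]
Next, split $\lceil\gamma^2N\rceil$ into $M''$ parts $N'_m$ by Lemma~\ref{lem:round}. Choose integers $N_m\le N_m'/\gamma$ which tend to infinity and add up to $N$. Applying (M), \eqref{eq:glue}, and \eqref{eq:cont} to the $M''$ disjoint full cubes, we get
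\[
\E(A,N)\lesssim\gamma\sum_mt_a(N'_m)\lesssim\gamma(M''+2)\,c_a\Big(\frac{\lceil\gamma^2N\rceil}{M''-3}\Big).
\]

Suppose $\varsigma=-1$. Applying (M), \eqref{eq:glue}, and Lemma~\ref{lem:round} to the union of the $M$ cubes gives
\[
\E(A,N)\lesssim(M+2)\,c_a\big(N/(M+3)\big).
\]
In particular $\E(A,N)\to0$. By \eqref{eq:cut} and nondegeneracy, the number $N_m$ of points of the minimizer in each full cube tends to infinity. Thus \eqref{eq:cut}, \eqref{eq:cont}, and Jensen's inequality give
\[
\gamma^{-1}M'c_a\big(\gamma N/M'+1\big)\le\gamma^{-1}\sum_{Q_m\text{ full}}t_a(\lceil\gamma N_m\rceil)\lesssim\E(A,N).
\]
In both cases \eqref{eq:count} yields the claim with $\gamma^3$ in place of $\gamma$, which suffices.
\end{proof}

\subsection{Asymptotics of the minimal values}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a cube $Q_0\subset\Omega$ with side $a_0$ and volume $v$, and let $f=f_{a_0}$. Given $\gamma>1$, Lemma~\ref{lem:small} applied to $Q_0$ shows that for small $a$ and then large $n$,
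\[
\Phi(n):=\gamma^{-1}vf_a(\gamma^{-\varsigma}n/v)\le t_{a_0}(n)\le\gamma vf_a(\gamma^\varsigma n/v).
\]
The upper bound is inherited by $c_{a_0}\le t_{a_0}$. For the lower bound, note that $\Phi$ is convex. If $\varsigma=1$, then $t_{a_0}\ge\Phi-C$ at all integers, so $c_{a_0}\ge\Phi-C$. If $\varsigma=-1$, a supporting line of $\Phi$ at $x$ is at most $2\Phi(x/2)$ on $[0,\infty)$, and this tends to $0$. For large $x$ the line therefore lies below $t_{a_0}$ at all integers, so $c_{a_0}(x)\ge\Phi(x)$. Using monotonicity to pass from integers to real arguments, we obtain
\[
\gamma^{-2}f_a(\gamma^{-2\varsigma}\rho)\le f(\rho)\le\gamma^2f_a(\gamma^{2\varsigma}\rho)\qquad\text{for large }\rho.
\]
Together with Lemma~\ref{lem:small}, this proves \eqref{eq:main} for all $\e$-regular $A$.

Conversely, suppose \eqref{eq:main} holds for all compact sets of positive measure. Apply it to $Q$ and to $D\subset Q$ with $|D|\ge|Q|/\gamma$. For either sign of $\varsigma$ this gives \eqref{eq:cont} with $\gamma^3$ in place of $\gamma$, so $\e$ is weakly continuous.

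Finally, let $\e$ be hereditary. We use the classical device of averaging over translations. Let $Q'\subset Q$ be a cube of volume $|Q|/\gamma$. The vectors $z$ with $Q'+z\subset Q$ form a cube of volume $c|Q|$, where $c=c(\gamma,d)>0$. Translate $\omega^*_{\lceil\gamma N\rceil}(Q')$ by a uniformly distributed such $z$. If $|Q\setminus D|\le c(1-1/\gamma)|Q|$, each point lands in $D$ with probability at least $1/\gamma$. Some translate thus has at least $N$ points in $D$. Keeping $N$ of them and using \eqref{eq:main} on $Q'$ and $Q$, we find for large $N$ that
\[
\E(D,N)\le\E(Q',\lceil\gamma N\rceil)\le\gamma|Q|f(\gamma^4N/|Q|)\le\gamma^2\E(Q,\lceil\gamma^5N\rceil).
\]
Hence $\e$ is weakly continuous.
\end{proof}

\subsection{Limiting distribution of minimizers}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
(i) Work along a subsequence on which $\frac1N\omega_N^*(A)\to\mu$. By Helly's theorem we may assume that
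\[
F_N(t):=\frac{|A|\,f(tN/|A|)}{\E(A,N)}\longrightarrow F(t)\in[0,\infty],\qquad t>0.
\]
The function $F$ is convex and monotone. By \eqref{eq:main}, $F(t)\le1$ if $t^\varsigma<1$, and $F(t)\ge1$ if $t^\varsigma>1$. Let $\underline F$ be its lower semicontinuous envelope on $[0,\infty)$, and let $F^\infty=\lim_{t\to\infty}F(t)/t$.

Take any fine grid whose faces are $\mu$-null and avoid the minimizers. For its cubes $Q_m$ meeting $A$, put $p_m=\lambda_A(Q_m)$ and $q_m=\mu(Q_m)$. We claim that
\begin{equation}\label{eq:jensen}
\sum_{p_m>0}p_m\underline F(q_m/p_m)+\sum_{p_m=0<q_m}q_mF^\infty\le1.
\end{equation}
To see this, divide \eqref{eq:cut} by $\E(A,N)$ and bound each term from below. If $p_m>0$, then $A\cap Q_m$ is $\e$-regular, and the required bound follows from \eqref{eq:main} provided the number of points in $Q_m$ tends to infinity. This is so when $q_m>0$, and by nondegeneracy also when $\varsigma=-1$. In the remaining case $\underline F(0)=0$, and there is nothing to prove. If $p_m=0<q_m$ and $\varsigma=1$, enclose $A\cap Q_m$ in a finite union of cubes of small volume $p|A|$. By (M) and \eqref{eq:main}, the lower limit of the term is at least $p\underline F(q_m/p)$, which tends to $q_mF^\infty$ as $p\to0$. For $\varsigma=-1$ we have $F^\infty=0$. This proves \eqref{eq:jensen}.

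Since $\mu\ne\lambda_A$, some grid has a cube with $q_m>p_m$ and a cube with $q_m<p_m$. Then \eqref{eq:jensen} shows that $F$ is finite on both sides of $1$. It is therefore continuous at $1$, and $F(1)=1$. Let $\ell(t)=1+b(t-1)$ be a supporting line at $1$; note that $b\le F^\infty$. As $\sum p_m=\sum q_m=1$, inequality \eqref{eq:jensen} becomes
\[
\sum_{p_m>0}p_m(\underline F-\ell)(q_m/p_m)+\sum_{p_m=0<q_m}q_m(F^\infty-b)\le0.
\]
All terms are nonnegative, so they vanish. Hence the interval $J=\{\underline F=\ell\}$ contains every ratio $q_m/p_m$ with $p_m>0$, and it is unbounded if $p_m=0<q_m$ for some $m$. Letting the mesh tend to zero gives $\inf J\le\alpha$ and $\sup J\ge\beta$. Thus $F_N\to\ell$ on $(\alpha,\beta)$, which proves (i). For later use we note that, by \eqref{eq:main}, along the same subsequence
\begin{equation}\label{eq:ratio}
\E(A,\lfloor tN\rfloor)/\E(A,N)\to\ell(t),\qquad\alpha<t<\beta.
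\end{equation}

(ii) The first claim follows from (i). Suppose \eqref{eq:strict} fails for some $\eps$. By convexity and positivity of $f$, there are $b\in\R$ and a sequence $\rho\to\infty$ such that
\begin{equation}\label{eq:flat}
f(t\rho)/f(\rho)\to1+b(t-1)\qquad\text{uniformly for }|t-1|\le\eps.
\end{equation}
On two disjoint cubes of volume $v$, place minimizers with $\lfloor(1\pm\eps/2)\rho v\rfloor$ points. By \eqref{eq:glue}, \eqref{eq:main}, and \eqref{eq:flat}, their union has energy at most $(2v+o(1))f(\rho)$. By \eqref{eq:main} and \eqref{eq:flat}, the minimal energy on the union of the cubes is $(2v+o(1))f(\rho)$. So these configurations are asymptotically optimal.
\end{proof}

\subsection{Regular variation}

\begin{proof}[Proof of Corollary~\ref{cor:rv}]
For $x>1/|Q_0|$, let $k(x)/x$ be the limit in (a) for cubes of volume $1/x$. Let $H$ be any pointwise subsequential limit of the monotone functions $x\mapsto f(xN)/\rate(N)$. By \eqref{eq:main},
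\[
H(\gamma^{-\varsigma}x)\le\gamma k(x),\qquad H(\gamma^\varsigma x)\ge\gamma^{-1}k(x)\qquad\text{for all }\gamma>1.
\]
So $H$ is finite and convex on $(1/|Q_0|,\infty)$, hence continuous, and it equals $k$ there. It follows that $f(xN)/\rate(N)\to k(x)$ locally uniformly. For fixed $x$ and $t\ge1$ we then have $f(t\rho)/f(\rho)\to k(tx)/k(x)\in(0,\infty)$.

By Karamata's characterization theorem \cite[Thm.~1.4.1]{BGT}, this limit exists for all $t>0$ and equals $t^{1+\sigma}$ for some $\sigma$. Convexity and monotonicity of $f$ give $\sigma\ge0$ if $\varsigma=1$, and $\sigma\le-1$ if $\varsigma=-1$. Thus $f(N)\sim C\rate(N)$, and \eqref{eq:main} gives the limit formula. If $\sigma\ne0,-1$, then $t^{1+\sigma}$ is strictly convex, so \eqref{eq:strict} holds. For $|A|=0$, apply (M) to finite unions of cubes of small measure containing $A$.
\end{proof}

\section{Verification for pair and nearest neighbor energies}

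\subsection{The short-range properties}

\begin{proof}[Proof of Theorem~\ref{thm:kernels}, except for sharpness]
Both energies are nonnegative, translation invariant, and lower semicontinuous. They satisfy $\e(\omega\cup\omega')\ge\e(\omega)+\e(\omega')$. This gives \eqref{eq:cut} and monotonicity under deletion, and (M) is obvious.

Consider $E_g^k$. Deleting the point with the largest inner sum shows that $\E(A,N)/N$ is nondecreasing. For each $r>0$, all but boundedly many points have a neighbor within distance $r$, so $\E(A,N)/N\to\infty$. Joining configurations in fixed disjoint cubes adds only $O(N)$ to the energy. Hence (T) and \eqref{eq:glue} hold.

Consider $E_g$. Deleting a random point shows that $\E(A,N)/(N(N-1))$ is nondecreasing. Let $\nu$ be a probability measure on $A$ and $r\le1$. Partitioning $A$ into $O(r^{-d})$ sets of diameter less than $r$ and using the Cauchy--Schwarz inequality, we get $\nu\otimes\nu\{|x-y|<r\}\ge cr^d$. Integration over the level sets of $\min(g,T)$ then gives
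\[
\E(A,N)\ge c'N^2\int_{|x|<1}\min(g(|x|),T)\,dx-TN\qquad\text{for every }T>0.
\]
So $\E(A,N)/N^2\to\infty$. Interactions between fixed disjoint cubes are $O(N^2)$, and again (T) and \eqref{eq:glue} hold.

If $g$ is regularly varying of index $-s<0$, then $|g(ar)-a^{-s}g(r)|\le\eps g(r)+C_{a,\eps}$ for every $\eps>0$. By the growth estimates above, $\E(aQ,N)\sim a^{-s}\E(Q,N)$. Corollary~\ref{cor:rv} applies with $\rate=\E(Q,\cdot)$ and $\sigma=s/d$. This proves (i).

For (ii), let $\mu\ne\lambda_A$ be a cluster point. By \eqref{eq:ratio} and the monotonicity of $\E(A,N)/(N(N-1))$, the function $\ell(t)/t^2$ is nonnegative and nondecreasing on $(\alpha,\beta)$. As $\ell(1)=1$, we can write $\ell(t)=b(t-t_*)$ with $b>0$. Nonnegativity gives $t_*\le\alpha$, and monotonicity gives $\beta\le2t_*$. Thus $\beta\le2\alpha$.
\end{proof}

\subsection{Minimizers on the interval}

\begin{proof}[Proof that the factor $2$ is sharp]
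Fix $\eps\in(0,1/6)$. Put $h=\frac12+\eps$, $p=(1+\eps)/(1-h)\in(2,\frac72)$, and
\[
V=4\cdot\one_{[0,h)}+\one_{[0,1)}+\eps\one_{[0,3h)},\qquad G(x)=V(x)+px-p-\eps.
\]
Then $G\ge1$ on $[0,h)$, $G(x)=p(x-h)-\eps$ on $[h,1)$, and $G(x)\ge x-1$ on $[1,\infty)$. We claim that for some $c>0$,
\begin{equation}\label{eq:1d}
W(x,y):=\tfrac12\big(G(x)+G(y)\big)+\eps\one_{\{x+y<3h\}}\ge c\min_{a\in\{h,1\}}\big(|x-a|+|y-a|\big).
\end{equation}
This is clear if $\min(x,y)<h$ or $\min(x,y)\ge1$. If $x,y\in[h,1)$, then $W\ge\frac12(x+y-2h)$. If $h\le x<1\le y$ and $z=x+y-h-1$, then $W\ge\frac12(z-\eps)+\eps\one_{\{z<2\eps\}}\ge(z+\eps)/8$. This proves \eqref{eq:1d}.

Let $L=n(1+h)$, and consider $2n+1$ points in $[0,L]$ with consecutive gaps $l_i$. Keeping only first and second neighbors, we get
\begin{equation}\label{eq:1dlow}
\tfrac12E_V\ge n(1+3\eps)+\sum_iW(l_i,l_{i+1})+p\Big(L-\sum_il_i\Big)-\eps.
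\end{equation}
The configuration with $n$ gaps $h$ followed by $n$ gaps $1$ has $\frac12E_V=n(1+3\eps)+O(1)$.

Now let $n_j=4^j$, $L_j=n_j(1+h)$, and $g(r)=\sum_{j\ge1}a_jV(L_jr)$, where $a_1=1$ and $a_j=L_j^2\sum_{i<j}a_i$. This kernel is non-integrable. Take $A=[0,1]$ and $N=2n_j+1$, dilate by $L_j$, and divide the energy by $a_j$. The terms with $i<j$ contribute $O(1)$. The terms with $i>j$ are nonnegative and vanish on the configuration just described.

By \eqref{eq:1dlow}, a minimizer therefore has $\sum_iW(l_i,l_{i+1})=O(1)$ and $L_j-\sum_il_i=O(1)$. By \eqref{eq:1d}, up to a total error $O(1)$ its gaps form boundedly many runs, each consisting of gaps $h$ or of gaps $1$. So every cluster point along this sequence has a density taking only the values $(1+h)/2$ and $(1+h)/(2h)$ on $[0,1]$. Both occur, because the density has integral $1$. Their ratio $1/h$ tends to $2$ as $\eps\to0$.
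\end{proof}

\section{Uniform distribution for $d\le s\le d+1$}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(i)]
Let $Q$ be the unit cube. As in the proof of Theorem~\ref{thm:main}, we take $f$ to be the convex envelope of $\E(Q,\cdot)$. Put $\theta=s-d\in[0,1]$. Comparison with a cubic grid gives, for large $\rho$,
\begin{equation}\label{eq:order}
f(\rho)\le C\rho^{2+\theta/d}\quad(\theta>0),\qquad f(\rho)\le C\rho^2\log\rho\quad(\theta=0).
\end{equation}
By Theorem~\ref{thm:dist} it suffices to prove \eqref{eq:strict}. Suppose it fails, so that \eqref{eq:flat} holds along a sequence $\rho\to\infty$. Let $X$ and $Y$ be minimizers on $Q$ with $\lfloor(1+\eps/2)\rho\rfloor$ and $\lfloor(1-\eps/2)\rho\rfloor$ points. Then $E_g(X)+E_g(Y)\sim2f(\rho)$. We shall interlace $X$ and $Y$ and obtain an energy that is too small.

If $\theta>0$, fix a large $R$ and let
\[
h=\rho^{-1/d},\qquad\kappa=(Rh)^{-\theta},\qquad w(t)=\min(\kappa t^\theta,1).
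\]
If $\theta=0$, let $h=\rho^{-1/(2d)}$, $\kappa=1$, and $w(t)=\min(t/\sqrt h,1)$. Constants below do not depend on $R$ or $\rho$. In both cases $w(t)\le\kappa t^\theta$, and
\begin{equation}\label{eq:polya}
w(t)=\mathbb E\min(t/L,1)
\end{equation}
for a positive random variable $L$. For $\theta=0$ take $L=\sqrt h$. For $\theta>0$ let $L/(Rh)$ have an atom of mass $\theta$ at $1$ and density $\theta(1-\theta)u^{\theta-1}$ on $(0,1)$. This is where $s\le d+1$ is used.

With $r_j=2^jh$, define
\[
K_j(x)=g(|x|)\,w(|x_1|)\,\one_{\{r_j\le|x|<2r_j\}},\qquad K=\sum_{j\ge0,\ r_j\le\sqrt d}K_j,
\]
where $x_1$ is the first coordinate. Let $\xi$ be the signed measure $X-Y$, and put $I(\xi)=\iint K(x-y)\,d\xi(x)\,d\xi(y)$.

\medskip
\noindent\textbf{Upper bound for $I(\xi)$.}
Cut $\R^d$ into slabs of random width $L$, orthogonal to the first axis and shifted uniformly at random. In each slab, independently and with equal probabilities, keep either the points of $X$ or the points of $Y$. Then delete the points at distance less than $h$ from the left face of their slab. Call the result $Z$. By \eqref{eq:polya}, $\mathbb E\,\#Z=(1-w(h))(\rho+O(1))$.

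Two points $x,y$ lie in different slabs with probability $W=w(|x_1-y_1|)$. If both belong to $X$, or both to $Y$, they both survive with probability at most $\frac12-\frac14W$. If $x\in X$ and $y\in Y$, the probability is at most $\frac14W$, and it is zero when $|x-y|<h$. By Jensen's inequality,
\[
f(\mathbb E\,\#Z)\le\mathbb E\,E_g(Z)\le\tfrac12\big(E_g(X)+E_g(Y)\big)-\tfrac14I(\xi).
\]
For large $R$ and $\rho$ we have $w(h)<\eps/2$, so \eqref{eq:flat} gives
\begin{equation}\label{eq:Iup}
I(\xi)\le\big(4b\,w(h)+o(1)\big)f(\rho).
\end{equation}

\medskip
\noindent\textbf{Local counts.}
Let $n_P$ be the number of points of $X\cup Y$ in a half-open cell $P$ of the grid $h\Z^d$. We claim that
\begin{equation}\label{eq:L2}
h^{-d}\sum_Pn_P^2\le C\rho^2.
\end{equation}
It suffices to treat $X$ and $Y$ separately. If $\theta>0$, two points in one cell contribute at least $ch^{-s}$ to the energy, which is at most $C\rho h^{-s}$. This gives \eqref{eq:L2}.

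If $\theta=0$, let $U(t)=t^{-d}\sum_P\#(X\cap P)^2$, summed over the cells of $t\Z^d$, for $t=2^{-i}h\in[\rho^{-1/d},h]$. There are at least $c\log\rho$ such $t$, and $U(t)\ge U(h)$ by the Cauchy--Schwarz inequality. A pair of distinct points $x,y$ contributes at most $Cg(|x-y|)$ to $\sum_tU(t)$. Hence $\sum_tU(t)\le CE_g(X)+C\rho^2\le C\rho^2\log\rho$, and \eqref{eq:L2} follows.

\medskip
\noindent\textbf{Lower bound for $I(\xi)$.}
The function $K_j$ is the product of a function of $|x|$ supported in $[r_j,2r_j]$, with total variation at most $2g(r_j)$, and the function $w(\min(|x_1|,2r_j))$. For a function $u$ of one variable, $\int\osc_{[r-t,r+t]}u\,dr\le2t\operatorname{Var}u$. Therefore
\begin{equation}\label{eq:osc}
\int_{\R^d}\osc_{B(x,t)}K_j\,dx\le Ct\,r_j^{d-1}g(r_j)w(2r_j)\le C\kappa\,t/r_j,\qquad t\le6\sqrt d\,r_j.
\end{equation}
Let $\bar\xi=\sum_P\xi(P)h^{-d}\one_P$. Since $\sum_Pn_Pn_{P+z}\le\sum_Pn_P^2$ for $z\in h\Z^d$, we get from \eqref{eq:L2} and \eqref{eq:osc} that $\|\bar\xi\|_2^2\le C\rho^2$ and
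\[
|I(\xi)-I(\bar\xi)|\le\sum_Pn_P^2\sum_{z\in h\Z^d}\ \osc_{z+[-h,h]^d}K\le C\rho^2\int\osc_{B(x,2\sqrt dh)}K\,dx\le C\kappa\rho^2.
\]

We estimate $I(\bar\xi)=\int\widehat K\,|\widehat{\bar\xi}\,|^2$, where $\widehat K_j(k)=\int K_j(x)\cos(2\pi k\cdot x)\,dx$. If $r_j|k|\le1/12$, then $\widehat K_j(k)\ge\frac12\int K_j$. Otherwise \eqref{eq:osc} gives
\[
|\widehat K_j(k)|\le\tfrac12\big\|K_j-K_j\big(\cdot+k/(2|k|^2)\big)\big\|_1\le C\kappa/(r_j|k|).
\]
Summing over $j$, we find that $\widehat K\ge-C\kappa$ everywhere, and $\widehat K\ge\frac12\int K$ for $|k|\le1/(12\sqrt d)$. Moreover, $|\widehat{\bar\xi}(k)|\ge\eps\rho-1-C\rho|k|$, which exceeds $\eps\rho/2$ on a fixed ball around the origin. Consequently,
\begin{equation}\label{eq:Ilow}
I(\xi)\ge\rho^2\Big(c\int K-C\kappa\Big).
\end{equation}

\medskip
\noindent\textbf{Conclusion.}
If $\theta>0$, integration over $h<|x|<Rh$ gives $\int K\ge c\kappa\log R$. By \eqref{eq:order}, $w(h)f(\rho)\le C\kappa\rho^2$. Letting $\rho\to\infty$ in \eqref{eq:Iup} and \eqref{eq:Ilow}, we obtain $\log R\le C$, which is false for large $R$. If $\theta=0$, integration over $\sqrt h<|x|<1$ gives $\int K\ge c\log\rho$, whereas \eqref{eq:Iup} gives $I(\xi)\le o(\rho^2\log\rho)$. This again contradicts \eqref{eq:Ilow}.
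\end{proof}

\section{Phase separation for $s>d+1$}

We construct a bounded decreasing potential for which a lattice and a slightly dilated copy of it coexist, and interfaces between them have a positive cost. The kernel $g$ will reproduce this potential at a sparse sequence of scales.

\subsection{Integral lattices}

Call a set \emph{integral} if all squared distances between its points are integers. Twice the Gram matrix of an integral lattice has integer entries, so the covolumes of such lattices in $\R^d$ form a discrete set. Let $1/\rho_0$ be the least covolume, and let $\mathcal L$ be the family of lattices attaining it. This family is compact by Mahler's criterion. Every other integral lattice has covolume at least $(1+c_*)/\rho_0$, where $c_*=c_*(d)>0$.

The parameter $\delta>0$ will always satisfy $(1+\delta)^d<3/2$. Let $\G_\delta$ consist of the translates of $\Lambda$ and of $(1+\delta)\Lambda$, for $\Lambda\in\mathcal L$, together with the empty set. The density $\rho(\Gamma)$ of $\Gamma\in\G_\delta$ equals $\rho_0$, $\rho_1:=(1+\delta)^{-d}\rho_0$, or $0$. We write $\phi_t=t^{-d}\phi(\cdot/t)$.

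\begin{lemma}\label{lem:phi}
There are Schwartz functions $\phi,\psi$, depending only on $d$, such that $\phi$ is radial, positive, and strictly decreasing, $\int\phi=1$, and:
\begin{enumerate}
\item[(i)] $\phi_t*\psi=\phi_t$ for $t\ge1$, and $\psi*\Gamma\equiv\rho(\Gamma)$ for $\Gamma\in\G_\delta$;
\item[(ii)] if $X$ is integral and $\phi*X\ge\rho_0$ at some point, then $X$ is a translate of a lattice in $\mathcal L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness of $\mathcal L$, the nonzero dual vectors of all lattices in $\G_\delta$ are longer than some $2k_0>0$ independent of $\delta$. Take $\widehat\psi$ smooth, supported in $B(0,2k_0)$, and equal to $1$ on $B(0,k_0)$. Poisson summation gives $\psi*\Gamma\equiv\rho(\Gamma)$.

Let $H$ be the square of the Fourier transform of a nonzero real radial function in $C_c^\infty(\R^{d+2})$. Put
\[
\phi(x)=c\int_{\R^2}H(x,y)\,dy=2\pi c\int_{|x|}^\infty rH(r)\,dr,
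\]
with $c$ chosen so that $\int\phi=1$. Since $H\ge0$ is real analytic, $\phi$ is positive and strictly decreasing. Also, $\widehat\phi(k)=c\widehat H(k,0)$ has compact support. After replacing $\phi$ by $\phi_t$ with $t$ large, (i) holds.

The Voronoi cell of an integral lattice $\Lambda\notin\mathcal L$ is convex and contains $B(0,1/2)$. If $R_*=R_*(d)$ is large, its intersection with $B(0,R_*)$ therefore has volume at least $(1+c_*)/\rho_0$. The lattice translates of this intersection have disjoint interiors, so
\[
\phi*\Lambda\le\frac{\rho_0}{1+c_*}\int\sup_{B(y,R_*)}\phi\ dy.
\]
Dilating $\phi$ further makes the right side less than $\rho_0$.

Now let $X$ be as in (ii). Its differences generate a group whose elements have integer squared norms. Adjoining an orthonormal basis of the orthogonal complement of this group, we see that $X$ lies in a translate $\Gamma$ of an integral lattice. By the last estimate, this lattice belongs to $\mathcal L$. Then $\phi*\Gamma\equiv\rho_0$, and $\phi>0$ forces $X=\Gamma$.
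\end{proof}

\subsection{Defects and local rigidity}

Fix $r_0=r_0(d)>\sqrt d+1$ so large that every nonempty $\Gamma\in\G_\delta$ has an affine lattice basis in every ball of radius $r_0-1$. For a locally finite signed measure $\xi$, let
\[
\|\xi\|_{z,r}=\sup\Big\{\int F\,d\xi:\ F\text{ is $1$-Lipschitz and supported in }B(z,r)\Big\}.
\]
Suppose that a finite configuration $\omega$ is given, and that some $\Gamma_z\in\G_\delta$ is chosen for each $z\in\Z^d$. Define the \emph{defect} $\D$ and the \emph{phase} $\varrho$ by
\[
D_z=\|\omega-\Gamma_z\|_{z,r_0+1},\qquad\D=\sum_zD_z,\qquad\varrho=\rho(\Gamma_z)\ \text{ on the cell }z+[0,1)^d.
\]

\begin{lemma}\label{lem:chain}
The total variation of $\varrho$ is at most $C\D$, and $\|\phi_t*\omega-\varrho\|_1\le Ct\D$ for $t\ge1$. Here $C$ depends only on $d$.
\end{lemma}

\begin{proof}
We first show that if $\Gamma,\Gamma'\in\G_\delta$ and $\zeta=\|\Gamma-\Gamma'\|_{z,r_0}$, then for all $y$,
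\begin{equation}\label{eq:prop}
|\rho(\Gamma)-\rho(\Gamma')|\le C\zeta,\qquad\|\Gamma-\Gamma'\|_{y,r_0}\le C\zeta(1+|y-z|).
\end{equation}
The left sides are bounded, so in each inequality we may assume the right side is small. Testing with $(\frac14-|x-p|)_+$ shows that each point $p\in B(z,r_0-1)$ of either set lies within $\zeta$ of the other set. So either both sets are empty, or an affine map $T$ with $|Tx-x|\le C\zeta(1+|x-z|)$ sends an affine basis of $\Gamma$ into $\Gamma'$. In the second case $T\Gamma\subset\Gamma'$ has index at most $(1+C\zeta)(1+\delta)^d<2$. Hence $T\Gamma=\Gamma'$, and \eqref{eq:prop} follows.

For neighboring $z,z'\in\Z^d$ we have $\|\Gamma_z-\Gamma_{z'}\|_{z,r_0}\le D_z+D_{z'}$. With \eqref{eq:prop}, this bounds the variation of $\varrho$. For each $v\in\Z^d$ fix a shortest lattice path $\pi_v$ from $0$ to $v$. Applying \eqref{eq:prop} along $z+\pi_v$ gives
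\[
\|\omega-\Gamma_z\|_{z+v,r_0}\le C(1+|v|)\sum_{u\in\pi_v}D_{z+u}.
\]
On the cell of $z$, a smooth partition of unity subordinate to the balls $B(z+v,r_0)$ yields
\[
|\psi*\omega-\varrho|=|\psi*(\omega-\Gamma_z)|\le C\sum_v(1+|v|)^{-d-3}\|\omega-\Gamma_z\|_{z+v,r_0}.
\]
Summing over $z$, we get $\|\psi*\omega-\varrho\|_1\le C\D$. Finally,
\[
\phi_t*\omega-\varrho=\phi_t*(\psi*\omega-\varrho)+(\phi_t*\varrho-\varrho),
\]
and the $L^1$ norm of the last term is at most $Ct$ times the variation of $\varrho$.
\end{proof}

Let $S_\delta=\{\sqrt n,\ (1+\delta)\sqrt n:\ n\ge1\}$. The next lemma shows that these two families of distances cannot be mixed locally. It is essential that the constant $R$ does not depend on $\delta$.

\begin{lemma}\label{lem:rigid}
For every $c_0>0$ there is $R\ge3$ with the following property. Let $\delta\le1/R$, let $\omega$ be $c_0$-separated, and suppose that $\phi*\omega\ge\rho_0-1/R$ somewhere in the cell of $z$. Then some nonempty $\Gamma\in\G_\delta$ satisfies
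\[
\|\omega-\Gamma\|_{z,r_0+1}\le R\sum_{x\ne y\in\omega\cap B(z,R/3)}\dist(|x-y|,S_\delta).
\]
\end{lemma}

\begin{proof}
Suppose that for each $R=n$ there is a counterexample $\omega_n,\delta_n$, with $z=0$. Denote the sum on the right by $\zeta_n$. The left side is bounded in terms of $c_0$ and $d$, so $\zeta_n\to0$. Along a subsequence, $\omega_n$ converges locally to an integral set $X$, and $\phi*X\ge\rho_0$ somewhere. By Lemma~\ref{lem:phi}, $X$ is a translate of a lattice in $\mathcal L$.

For $v\in X$, let $x_v^n\in\omega_n$ be the point converging to $v$. After a diagonal extraction, for each pair $v\ne v'$ there is $\theta_{vv'}\in\{0,1\}$ such that for large $n$,
\begin{equation}\label{eq:dist}
\big|\,|x_v^n-x_{v'}^n|-(1+\theta_{vv'}\delta_n)|v-v'|\,\big|\le\zeta_n.
\end{equation}
We use the following elementary fact. If $|x_v^n-x_{v'}^n|=a_n|v-v'|+O_{v,v'}(\eps_n)$ for all pairs, where $a_n\to1$ and $\eps_n\to0$, then
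\begin{equation}\label{eq:sim}
x_v^n=T_nv+O_v(\eps_n)
\end{equation}
for some similarities $T_n\to\mathrm{id}$ of ratio $a_n$. For the vertices of a fixed simplex this follows from the Gram--Schmidt process. Every other point is determined by linear equations from its squared distances to these vertices.

If \eqref{eq:sim} holds along a subsequence with $\eps_n=\zeta_n$ and $a_n\in\{1,1+\delta_n\}$, then $\|\omega_n-T_nX\|_{0,r_0+1}=O(\zeta_n)$, a contradiction. This happens if $\delta_n=O(\zeta_n)$ along a subsequence, and also if all $\theta_{vv'}$ are equal. It remains to show that $\zeta_n=o(\delta_n)$ forces all $\theta_{vv'}$ to be equal.

Apply \eqref{eq:sim} with $a_n=1$ and $\eps_n=\delta_n$. Along a subsequence the limits $y_v=\lim(T_n^{-1}x_v^n-v)/\delta_n$ exist, and \eqref{eq:dist} gives
\begin{equation}\label{eq:lin}
(y_v-y_{v'})\cdot(v-v')=\theta_{vv'}|v-v'|^2.
\end{equation}
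We may assume that $0\in X$ and $y_0=0$. Fix $v$ and let $p\to\infty$ in $X$. Subtracting the equations \eqref{eq:lin} for the pairs $(p,0)$ and $(p,v)$, we get
\begin{equation}\label{eq:far}
y_p\cdot v+y_v\cdot p=(\theta_{p0}-\theta_{pv})|p|^2+2\theta_{pv}\,p\cdot v+O_v(1).
\end{equation}
Adding the same identity for $-v$ shows that $(2\theta_{p0}-\theta_{pv}-\theta_{p,-v})|p|^2=O_v(|p|)$. Since each $\theta$ is $0$ or $1$, it follows that $\theta_{pv}=\theta_{p0}$ for large $|p|$.

Now \eqref{eq:far} for $v+v'$, $v$, and $v'$ shows that $(y_{v+v'}-y_v-y_{v'})\cdot p$ is bounded as $p\to\infty$. So $y$ is additive, and $y_v=Bv$ for a matrix $B$. By \eqref{eq:lin}, the even continuous function $e\mapsto Be\cdot e$ takes values in $\{0,1\}$ on a dense subset of the unit sphere. It is therefore constant, and so is $\theta_{vv'}$.
\end{proof}

\subsection{Construction of the kernel}

Fix $s>d+1$. Sums over $t$ below run over $t=1,2,4,\dots$. Let
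\[
V_0=\sum_tt^{d-s}\,\phi_t*\phi_t=\sum_tt^{-s}(\phi*\phi)(\cdot/t),
\]
regarded as a function of $r=|x|$. Then $V_0(r)\asymp(1+r)^{-s}$. Also $V_0'(r)<0$ for $r>0$. Indeed, if $y^*$ is the reflection of $y$ in $\{y_1=0\}$, then
\[
\partial_1(\phi*\phi)(re_1)=\int_{y_1>0}\partial_1\phi(y)\,\big[\phi(re_1-y)-\phi(re_1-y^*)\big]\,dy<0.
\]
Given $R\ge3$, choose $\tau>0$ smaller than both $V_0(R)$ and $\min_{[1,R]}|V_0'|$, and put
\[
u(r)=\tau\dist\big(r,\,S_\delta\cup[R,\infty)\big),\qquad V=V_0+u.
\]
The function $u$ is at most $\tau$, is $\tau$-Lipschitz, decreases on $[0,1]$, and vanishes beyond $R$. Hence $V$ is strictly decreasing and $V_0\le V\le2V_0$, whatever $R$ and $\delta$ are.

Let $C_1=2\sup_rr^sV_0(r)$, $L_0=0$, and $L_1=1$. For $j\ge2$ choose $L_j\ge2L_{j-1}$ so large that
\[
C_1L_{j-1}^s\le\tfrac12V_0(1)L_j^s,\qquad L_{j-1}^s\le L_j^{s-d-1}.
\]
Define
\begin{equation}\label{eq:g}
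g(r)=\sum_{j\ge1}\big(L_j^sV(L_jr)-C_1L_{j-1}^s\big)_+.
\end{equation}
For $j\ge2$ the $j$-th term vanishes when $r\ge1/L_{j-1}$. So $g$ is continuous and strictly decreasing on $(0,\infty)$, and $g=V$ on $[1,\infty)$. For $1/L_j\le r<1/L_{j-1}$, the first $j-1$ terms add up to a quantity comparable to $L_{j-1}^s$, and the $j$-th term lies between $(cr^{-s}-C_1L_{j-1}^s)_+$ and $C_1r^{-s}$. Thus $g(r)\asymp r^{-s}$ on $(0,\infty)$, with constants depending only on $d$ and $s$.

The standard averaging argument (see \cite{BHS}) now shows that minimizers of $E_g$ are separated. Let $h$ satisfy $N|B(0,h)|=|A|/2$. A point $x_i$ of a minimizer minimizes $y\mapsto\sum_{j\ne i}g(|y-x_j|)$ on $A$. The average of this function over $A\setminus\bigcup_jB(x_j,h)$ is at most $Ch^{-s}$. Therefore
\begin{equation}\label{eq:sep}
|x_i-x_j|\ge c_1(|A|/N)^{1/d}\quad(i\ne j),\qquad c_1=c_1(d,s)>0.
\end{equation}
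Put $c_0=\min(1,c_1\rho_0^{-1/d})$. Take $R$ from Lemma~\ref{lem:rigid}, and then $\tau$ as above. Only $\delta$ remains to be chosen.

\subsection{Distribution of minimizers}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(ii)]
Assume that $\delta\le1/R$ and $\rho_0-\rho_1\le1/(2R)$. Constants $c,C$ below depend only on $d$ and $s$, while those in $O(\cdot)$ may also depend on $A$ and $\delta$. Let
\[
L=L_j,\qquad A_L=LA,\qquad N=N_j=\big\lfloor\tfrac12(\rho_0+\rho_1)|A_L|\big\rfloor.
\]

\medskip
\noindent\textbf{An energy identity.}
Let $\omega\subset A_L$ be any $c_0$-separated configuration of $N$ points, and let $m_t=\phi_t*\omega$. Then $0\le m_t\le C$ and $\int m_t=N$. For $r\ge1$, at most $O(rL^{d-1})$ points of $\omega$ lie within distance $r$ of $\partial A_L$. Hence $\int_{\R^d\setminus A_L}m_t=O(tL^{d-1})$. We have $E_{V_0}(\omega)=\sum_tt^{d-s}\int m_t^2-NV_0(0)$, and $\sum_tt^{d-s+1}<\infty$ because $s>d+1$. It follows that
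\begin{equation}\label{eq:identity}
E_V(\omega)-H=E_u(\omega)+\sum_tt^{d-s}\int_{A_L}(m_t-\rho_0)(m_t-\rho_1)+O(L^{d-1}),
\end{equation}
where
\[
H=\big((\rho_0+\rho_1)N-\rho_0\rho_1|A_L|\big)\sum_tt^{d-s}-NV_0(0)
\]
does not depend on $\omega$.

\medskip
\noindent\textbf{Lower bound.}
Let $\Gamma_z=\emptyset$ unless the cell of $z$ is contained in $A_L$. Such $z$ contribute $O(L^{d-1})$ to $\D$. For a cell inside $A_L$, take $\Gamma_z$ from Lemma~\ref{lem:rigid} if that lemma applies. Since $u(r)=\tau\dist(r,S_\delta)$ for $r\le2R/3$, these cells contribute at most $CE_u(\omega)$. On each remaining cell we have $m_1\le\rho_1-1/(2R)$; there we take any nonempty $\Gamma_z$ and use $D_z\le C$. Altogether,
\begin{equation}\label{eq:defect}
\D\le C\Big(E_u(\omega)+\int_{A_L}(\rho_1-m_1)_+^2\Big)+O(L^{d-1}).
\end{equation}
For $m\in\R$ and $\varrho\in\{\rho_0,\rho_1\}$,
\[
(m-\rho_0)(m-\rho_1)\ge(\rho_1-m)_+^2-(\rho_0-\rho_1)|m-\varrho|.
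\]
The phase takes one of these two values on $A_L$, outside a set of measure $O(L^{d-1})$. Inserting this inequality into \eqref{eq:identity}, and using \eqref{eq:defect} and Lemma~\ref{lem:chain}, we obtain
\[
E_V(\omega)-H\ge c\D-C\delta\,\D\sum_tt^{d-s+1}-O(L^{d-1}).
\]
We now fix $\delta=\delta(d,s)$ so small that this gives
\begin{equation}\label{eq:peierls}
E_V(\omega)-H\ge\tfrac c2\,\D-O(L^{d-1}).
\end{equation}

\medskip
\noindent\textbf{Upper bound.}
Fix $\Lambda\in\mathcal L$. Take the points of $\Lambda$ in $A_L\cap\{x_1<a\}$ and the points of $(1+\delta)\Lambda$ in $A_L\cap\{x_1\ge a+1\}$. As $a$ runs through the integers, their number passes from $\rho_1|A_L|+O(L^{d-1})$ to $\rho_0|A_L|+O(L^{d-1})$ in steps of size $O(L^{d-1})$. Choosing $a$ suitably and deleting $O(L^{d-1})$ points gives a $1$-separated configuration $\omega'$ of $N$ points.

Only pairs across the interface contribute to $E_u(\omega')$, so $E_u(\omega')=O(L^{d-1})$. For the cells inside $A_L$ choose $\Gamma_z$ to be $\Lambda$ if $z_1<a$ and $(1+\delta)\Lambda$ otherwise, and let $\Gamma_z=\emptyset$ elsewhere. Then $\omega'$ has defect $O(L^{d-1})$. Since $|(m_t-\rho_0)(m_t-\rho_1)|\le C|m_t-\varrho|$ on the cells inside $A_L$, identity \eqref{eq:identity} and Lemma~\ref{lem:chain} give
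\begin{equation}\label{eq:comp}
E_V(\omega')\le H+O(L^{d-1}).
\end{equation}

\medskip
\noindent\textbf{Conclusion.}
Let $\omega=L\,\omega_N^*(A)$ be a dilated minimizer of $E_g$. It is $c_0$-separated by \eqref{eq:sep}. By \eqref{eq:g},
\[
L^{-s}g(r/L)=V(r)+O(L^{-d-1})+v(r)
\]
uniformly in $r$, where $v\ge0$ vanishes for $r\ge1$. As $E_v(\omega')=0$ and $N^2L^{-d-1}=O(L^{d-1})$, minimality gives $E_V(\omega)\le E_V(\omega')+O(L^{d-1})$. By \eqref{eq:peierls} and \eqref{eq:comp}, the defect of $\omega$ is $O(L^{d-1})$.

By Lemma~\ref{lem:chain}, the functions $\varrho(L\,\cdot)$ have uniformly bounded variation, and $\|m_1(L\,\cdot)-\varrho(L\,\cdot)\|_1=O(1/L)$. By compactness in $BV$, every subsequence has a further subsequence along which $\varrho(L\,\cdot)$ converges in $L^1$. The limit vanishes off $A$ and takes only the values $\rho_0,\rho_1$ on $A$.

The measures $L^{-d}\omega_N^*(A)$ have the same weak$^*$ limit, because $m_1(L\,\cdot)$ is their mollification at scale $1/L$. The total mass of this limit is $\frac12(\rho_0+\rho_1)|A|$, so each value is taken on half of $A$. This proves the theorem with $\eta=(\rho_0-\rho_1)/(\rho_0+\rho_1)$.
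\end{proof}

\section{Further directions}

\noindent\textbf{Convex kernels.}
The kernel in Theorem~\ref{thm:threshold}(ii) is decreasing, but the construction does not make it convex. We do not know whether a convex or completely monotone kernel comparable to $r^{-s}$ can have non-uniform minimizers when $d\ge2$.

\medskip
\noindent\textbf{The density ratio.}
We have shown that the factor $2$ in Theorem~\ref{thm:kernels}(ii) is sharp only for $d=1$. The best factor for each $d\ge2$ remains to be found.

\medskip
\noindent\textbf{Weights and embedded sets.}
We have treated the translation invariant, full-dimensional setting of \cite[Thm.~1.1]{HSV}. It would be useful to carry Theorems~\ref{thm:main} and~\ref{thm:dist} over to the weights, external fields, and rectifiable sets considered in \cite{HSV,HSV2}.

\end{document}
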